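\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\LL{{\mathcal L}}
\def\KK{{\mathfrak K}}
\def\ind{{\bf 1}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\title{\Large \bf Heat kernels of non-symmetric jump processes:\\ a short proof without Levi's series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be a symmetric function comparable to the L\'evy density of a subordinate Brownian motion with weak lower scaling at infinity. Let $\kappa(x,z)$ be bounded between two positive constants, even in $z$ and H\"older continuous in $x$. Kim, Song and Vondra\v{c}ek proved that the operator
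$$
\LL^{\kappa}f(x)=\mathrm{p.v.}\int_{\R^d}(f(x+z)-f(x))\kappa(x,z)J(z)\,dz
$$
has a unique heat kernel satisfying an upper bound and a fractional derivative estimate. We give a short, self-contained proof of their theorem. The semigroup comes from the Hille--Yosida theorem, and each of the two estimates comes from one Duhamel formula and an absorption argument.
\end{abstract}

\section{Introduction}

Let $d\ge1$ and $\beta\in(0,1]$, and let $\kappa$ be a Borel function on $\R^d\times\R^d$ with
\begin{equation}\label{e:kappa}
0<\kappa_0\le\kappa(x,z)\le\kappa_1,\qquad \kappa(x,z)=\kappa(x,-z),\qquad
|\kappa(x,z)-\kappa(y,z)|\le\kappa_2|x-y|^\beta .
\end{equation}
For a symmetric L\'evy density $J$ and $\eps>0$, put
$$
\LL^{\kappa,\eps}f(x):=\int_{|z|>\eps}(f(x+z)-f(x))\kappa(x,z)J(z)\,dz,\qquad
\LL^\kappa f(x)=\LL^{\kappa,0}f(x):=\lim_{\eps\downarrow0}\LL^{\kappa,\eps}f(x).
$$
Chen and Zhang \cite{CZ1} constructed the heat kernel of $\LL^\kappa$ for $J(z)=|z|^{-d-\alpha}$. Kim, Song and Vondra\v{c}ek \cite{KSV} did so for a much larger class of densities. Our aim is to give a short proof of the main theorem of \cite{KSV}, whose setting we now recall.

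Let $\phi(\lambda)=\int_{(0,\infty)}(1-e^{-\lambda s})\,\mu(ds)$ be a Bernstein function with $\phi(1)=1$, and set
$$
\Phi(r):=\phi(r^2),\qquad j(r):=\int_{(0,\infty)}(4\pi s)^{-d/2}e^{-r^2/(4s)}\,\mu(ds).
$$
Then $\Phi(|\xi|)=\int_{\R^d}(1-\cos(\xi\cdot z))j(|z|)\,dz$. We require that, for some $\delta_1\in(0,2]$ and $a_1\in(0,1)$,
\begin{equation}\label{e:wsc}
a_1\lambda^{\delta_1}\Phi(r)\le\Phi(\lambda r),\qquad \lambda\ge1,\ r\ge1,
\end{equation}
and that
\begin{equation}\label{e:Cstar}
C_*:=\int_0^1\frac{\Phi(r)}{r}\,dr<\infty .
\end{equation}
The density $J$ is a Borel function such that, for some $\gamma_0>0$,
\begin{equation}\label{e:J}
J(z)=J(-z),\qquad \gamma_0^{-1}j(|z|)\le J(z)\le\gamma_0\,j(|z|).
\end{equation}
The estimates are expressed through
$$
r_t:=\frac1{\Phi^{-1}(t^{-1})},\qquad
\rho(t,x):=\frac{\Phi\big((r_t+|x|)^{-1}\big)}{(r_t+|x|)^d},\qquad t>0,\ x\in\R^d .
$$

\begin{thm}\label{t:main}
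Assume \eqref{e:kappa}--\eqref{e:J}. There is exactly one non-negative jointly continuous function $p^\kappa(t,x,y)$ on $(0,\infty)\times\R^d\times\R^d$ that satisfies
\begin{equation}\label{e:eq}
\partial_tp^\kappa(t,x,y)=\LL^\kappa p^\kappa(t,\cdot,y)(x),\qquad x\ne y,
\end{equation}
and has the following three properties.

\noindent
(i) (Upper bound) For each $T\ge1$ there is $c_1>0$ such that
$$
p^\kappa(t,x,y)\le c_1t\rho(t,x-y),\qquad t\in(0,T],\ x,y\in\R^d .
$$
(ii) (Fractional derivative estimate) If $x\neq y$, then $t\mapsto\LL^\kappa p^\kappa(t,\cdot,y)(x)$ is continuous on $(0,\infty)$. For each $T\ge1$ there is $c_2>0$ such that
$$
|\LL^{\kappa,\eps}p^\kappa(t,\cdot,y)(x)|\le c_2\rho(t,x-y),\qquad t\in(0,T],\ \eps\in[0,1],\ x,y\in\R^d .
$$
(iii) (Continuity) If $f$ is bounded and uniformly continuous on $\R^d$, then
$$
\lim_{t\downarrow0}\sup_{x\in\R^d}\Big|\int_{\R^d}p^\kappa(t,x,y)f(y)\,dy-f(x)\Big|=0 .
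$$
The constants $c_1,c_2$ depend only on $T$, $\Phi^{-1}(T^{-1})$, $d$, $a_1$, $\delta_1$, $C_*$, $\beta$, $\gamma_0$, $\kappa_0$, $\kappa_1$, $\kappa_2$.
\end{thm}

This is \cite[Theorem 1.1]{KSV} without the hypothesis \cite[(1.9)]{KSV} that a Lyapunov function exists. Grzywny and Szczypkowski \cite{GS} first showed that this hypothesis can be dropped. The following known properties come out of our proof as well. Write
$$
\delta_f(x;z):=f(x+z)+f(x-z)-2f(x).
$$

\begin{thm}\label{t:further}
Assume \eqref{e:kappa}--\eqref{e:J}, and let $s,t>0$ and $x,y\in\R^d$.

\noindent
(1) (Conservativeness) $\int_{\R^d}p^\kappa(t,x,w)\,dw=1$.

\noindent
(2) (Chapman--Kolmogorov equation) $\int_{\R^d}p^\kappa(s,x,w)p^\kappa(t,w,y)\,dw=p^\kappa(s+t,x,y)$.

\noindent
(3) (Absolute convergence) Equation \eqref{e:eq} also holds for $x=y$. For $t\le T$, with $c$ depending on the same parameters as $c_1$ and $c_2$,
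$$
\int_{\R^d}|\delta_{p^\kappa(t,\cdot,y)}(x;z)|J(z)\,dz\le c\rho(t,x-y).
$$
\end{thm}

The H\"older, gradient and lower estimates and the $L^p$ theory, which are separate theorems in \cite{KSV}, are not considered here.

The proofs in \cite{CZ1,KSV,GS,CZ2,CZ3} follow Levi's method. One sums a series of iterated kernels to get a function $q$, and represents $p^\kappa$ through a volume potential of $q$. One must then apply $\partial_t$ and $\LL^\kappa$ to this potential. That step takes H\"older estimates for $q$, cancellation estimates for the frozen kernels, and a family of convolution inequalities with several parameters. The general schemes of \cite{KKS,MS} construct the semigroup without the pointwise equation, and they also rest on the series.

Our proof has no Levi series, no function $q$ and no volume potential. It uses no H\"older estimate for any kernel, no cancellation estimate and no compactness argument, and it quotes no heat kernel bound. Besides basic facts about semigroups and the Fourier transform, it relies only on the two textbook theorems stated in Subsection \ref{ss:semigroups}.

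Here is how the argument goes. Section \ref{s:prelim} contains the elementary inequalities for $\rho$, and Section \ref{s:frozen} treats coefficients that do not depend on $x$. In Section \ref{s:construction} we freeze $\kappa$ at the end point $y$. This gives an approximate resolvent, so the Hille--Yosida theorem provides a Feller semigroup. Duhamel's formula bounds the transition probabilities in terms of themselves. The part of this bound that exceeds a multiple of $t\rho$ satisfies a contraction inequality in $L^1$, so it vanishes.

In Section \ref{s:main} we freeze $\kappa$ at the starting point $x$. Duhamel's formula over a short time interval then bounds $\int|\delta_u(x;z)|J(z)\,dz$, for a solution $u$, by the desired quantity plus a small multiple of itself. To know that the absorbed term is finite, we first make $\kappa$ constant for $|z|\le1/n$. The frozen operator then differs from the true one by a bounded operator, and no regularity theory is needed. Finally, \eqref{e:eq} follows because the generator is closed.

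Several ideas are borrowed. The approximate resolvent frozen at the end point was used by Bass and Perkins \cite{BP} to prove uniqueness for martingale problems. The work closest to ours is that of Menozzi, Pesce and Zhang \cite{MPZ} and Menozzi and Zhang \cite{MZ} on Brownian and stable SDEs. They freeze at either end point, prove a priori bounds (including absorption arguments for derivatives) for smooth coefficients, and pass to the limit by compactness. In particular, \cite{MZ} estimates the integral of $|\delta_u|$ in the stable case. They need parametrix expansions and a separate regularity theory for the smoothed equation. These are replaced here by the $L^1$ argument and the modification of small jumps described above. Lemma \ref{l:conv}(b) is the 3P inequality, cf.\ \cite{BJ} and \cite[Lemma 2.2]{KSV}. The splitting of jumps in Section \ref{s:frozen} follows \cite{W,CZ2}, and the differentiation in the coefficient there is taken from \cite{CZ2}.

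We use the following conventions. Assumptions \eqref{e:kappa}--\eqref{e:J} are in force throughout, and $T\ge1$ is fixed but arbitrary. All estimates are for times in $(0,T]$. The letters $c,c_3,c_4,\dots$ denote positive constants that depend only on the parameters listed in Theorem \ref{t:main}, and $c$ may change from line to line. We write $C_0$ for the continuous functions on $\R^d$ that vanish at infinity, and $C_c$ for those with compact support. The Banach space $C_0^2$ consists of the functions whose derivatives of order at most two are in $C_0$. Integrals with no stated domain are over $\R^d$.

\section{Preliminaries}\label{s:prelim}

Put $\varrho(a):=\Phi(1/a)a^{-d}$ and $\rho_t(x):=\rho(t,x)=\varrho(r_t+|x|)$. Note that $t\Phi(1/r_t)=1$, $t\rho_t\le r_t^{-d}$ and $r_T\ge1$. Since $\phi$ is concave, $\Phi(\lambda r)\le\lambda^2\Phi(r)$ for $\lambda\ge1$. Thus the decreasing function $\varrho$ satisfies
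\begin{equation}\label{e:doubling}
\varrho(a)\le\lambda^{d+2}\varrho(\lambda a),\qquad a>0,\ \lambda\ge1 .
\end{equation}
We also have
\begin{equation}\label{e:scaling}
a_1r_T^{-\delta_1}\Big(\frac ba\Big)^{\delta_1}\le\frac{\Phi(1/a)}{\Phi(1/b)}\le\Big(\frac ba\Big)^2,\qquad 0<a\le b\le r_T .
\end{equation}
The lower bound is trivial if $b/a\le r_T$. Otherwise, apply \eqref{e:wsc} with $\lambda=b/(ar_T)$ and $r=r_T/b$. Taking $(a,b)=(r_{t/2},r_t)$ and $(a,b)=(r_t,r_T)$ in \eqref{e:scaling} gives
\begin{equation}\label{e:rt}
r_t\le c\,r_{t/2},\qquad r_t\le c\,t^{1/2}.
\end{equation}

The definition of $j$ and the inequality $1\wedge a\le2(1-e^{-a})$ show that
$$
\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)j(|z|)\,dz\le\int_{(0,\infty)}\Big(1\wedge\frac{2ds}{r^2}\Big)\mu(ds)\le4d\,\Phi(1/r),\qquad r>0 .
$$
As $j$ is decreasing, the left side is at least $c^{-1}r^dj(r)$. Therefore
\begin{equation}\label{e:Jbounds}
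\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)J(z)\,dz\le c\,\Phi(1/r),\qquad J(z)\le c\,\varrho(|z|).
\end{equation}
By \eqref{e:doubling}, it follows that $J(z)\le c\rho_t(z)$ for $|z|>r_t$. Also, $\sigma(\eps):=\int_{|z|\le\eps}|z|^2J(z)\,dz\to0$ as $\eps\downarrow0$.

For a bounded Borel function $f$ and $\eps\in(0,\infty]$, let
$$
D_\eps f(x):=\int_{|z|\le\eps}|\delta_f(x;z)|J(z)\,dz,\qquad Df:=D_\infty f .
$$
If $Df(x)<\infty$, then by symmetry, for every $\eps\ge0$,
\begin{equation}\label{e:LD}
\LL^{\kappa,\eps}f(x)=\frac12\int_{|z|>\eps}\delta_f(x;z)\kappa(x,z)J(z)\,dz,\qquad |\LL^{\kappa,\eps}f(x)|\le\kappa_1Df(x).
\end{equation}
By dominated convergence, $\LL^\kappa$ is a bounded operator from $C_0^2$ to $C_0$. Finally, set
$$
\gamma:=\beta\wedge(\delta_1/2),\qquad\omega(x):=|x|^\gamma\wedge1,
$$
so that $|\kappa(x,z)-\kappa(y,z)|\le c\,\omega(x-y)$.

\subsection{Convolution inequalities}

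\begin{lemma}\label{l:conv}
(a) $\|\rho_t\|_1\le ct^{-1}$ and $\|\omega\rho_t\|_1\le ct^{\gamma/2-1}$.

\noindent
(b) If $s+s'\ge t$, then $\rho_s(v)\wedge\rho_{s'}(w)\le c\rho_t(v+w)$ for all $v,w\in\R^d$.

\noindent
(c) If $s\le t$, then $\rho_s*\rho_t\le cs^{-1}\rho_t$ and $(\omega\rho_s)*\rho_t\le c(s^{\gamma/2-1}+t^{-1})\rho_t$.

\noindent
(d) If $f$ is bounded and uniformly continuous, then
$$
\lim_{t\downarrow0}\sup_{x\in\R^d}\int t\rho_t(x-y)|f(y)-f(x)|\,dy=0 .
$$
\end{lemma}

\pf (a) Let $\eta\in\{0,\gamma\}$. Splitting the integral at $|x|=r_t$ and $|x|=r_T$, we get
$$
\int(|x|^\eta\wedge1)\rho_t(x)\,dx\le c\Big(\frac{r_t^\eta}t+\int_{r_t}^{r_T}a^{\eta-1}\Phi(1/a)\,da+C_*\Big).
$$
In the remaining integral, $\Phi(1/a)\le ct^{-1}(r_t/a)^{\delta_1}$ by \eqref{e:scaling}. Since $\eta\le\delta_1/2$, that integral is at most $cr_t^\eta/t$. Now use \eqref{e:rt}.

(b) We have $s\vee s'\ge t/2$, so \eqref{e:rt} gives $r_t+|v+w|\le c\max\{r_s+|v|,\,r_{s'}+|w|\}$. Apply $\varrho$ and use \eqref{e:doubling}.

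(c) By (b), $\rho_s(v)\rho_t(x-v)\le c\rho_t(x)(\rho_s(v)+\rho_t(x-v))$. Integrate this against $dv$ and against $\omega(v)\,dv$, and use (a) and $\omega\le1$.

(d) For each $\eps>0$ there is $M$ such that $|f(y)-f(x)|\le\eps+M\omega(x-y)$ for all $x,y$. By (a), the integral is at most $c\eps+cMt^{\gamma/2}$. \qed

\subsection{Two theorems on semigroups}\label{ss:semigroups}

A Feller semigroup is a strongly continuous semigroup of positive contractions on $C_0$.

\medskip\noindent
{\bf Hille--Yosida--Ray theorem} \cite[Theorem 4.2.2]{EK}. {\it Let $L$ be a densely defined linear operator on $C_0$ such that $Lf(x)\le0$ whenever $f(x)=\sup f\ge0$. If $\lambda-L$ has dense range for some $\lambda>0$, then $L$ is closable and its closure generates a Feller semigroup.}

\medskip\noindent
{\bf Trotter--Kato theorem} \cite[Theorem 1.6.1]{EK}. {\it Let $(P_t^n)$ and $(P_t)$ be Feller semigroups with generators $A_n$ and $A$. Suppose that every $f$ in some core of $A$ belongs to the domains of all $A_n$ and satisfies $\|A_nf-Af\|_\infty\to0$. Then $\|P_t^nf-P_tf\|_\infty\to0$ for all $f\in C_0$ and $t\ge0$.}

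\section{Analysis of the frozen heat kernels}\label{s:frozen}

In this section $\KK$ and $\KK'$ are even Borel functions on $\R^d$ with values in $[\kappa_0,\kappa_1]$. We write $\LL^\KK$ for the operator with coefficient $\kappa(x,z)=\KK(z)$. It is the Fourier multiplier with symbol $-\psi_\KK$, where
$$
\psi_\KK(\xi):=\int(1-\cos(\xi\cdot z))\KK(z)J(z)\,dz,\qquad c^{-1}\Phi(|\xi|)\le\psi_\KK(\xi)\le c\,\Phi(|\xi|).
$$
For $|\xi|\ge1$ we have $a_1|\xi|^{\delta_1}\le\Phi(|\xi|)\le|\xi|^2$. Hence the L\'evy process with exponent $\psi_\KK$ has the smooth, even density
\begin{equation}\label{e:fourier}
p_t^\KK(x):=(2\pi)^{-d}\int e^{ix\cdot\xi-t\psi_\KK(\xi)}\,d\xi,
\end{equation}
and $\partial_tp_t^\KK=\LL^\KK p_t^\KK$. The next proposition contains all that we need to know about these kernels.

\begin{prop}\label{p:frozen}
(a) $p_t^\KK\le ct\rho_t$ and $|\nabla^2p_t^\KK|\le cr_t^{-2}t\rho_t$.

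\noindent
(b) $Dp_t^\KK\le c\rho_t$.

\noindent
(c) $|p_t^\KK-p_t^{\KK'}|\le c\|\KK-\KK'\|_\infty\,t\rho_t$.
\end{prop}

\pf Write $r=r_t$.

(a) Put
$$
b(z):=t\KK(z)J(z)\ind_{|z|>r},\qquad
\Psi(\xi):=t\int_{|z|\le r}\big(1-\cos(\xi\cdot z/r)\big)\KK(z)J(z)\,dz .
$$
By \eqref{e:Jbounds}, $b\le ct\rho_t$, $\|b\|_1\le c$, and every derivative of $\Psi$ of positive order is bounded by $c(1+|\xi|)$. By \eqref{e:scaling},
$$
\Psi(\xi)\ge t\psi_\KK(\xi/r)-2\|b\|_1\ge c^{-1}|\xi|^{\delta_1}-c,\qquad|\xi|\ge1 .
$$
Thus each Schwartz seminorm of $e^{-\Psi}$ is bounded uniformly in $t$ and $\KK$. So the function $g$ with Fourier transform $e^{-\Psi(r\xi)}$ satisfies, for $k=0,2$,
$$
|\nabla^kg(x)|\le cr^{-k-d}(1+|x|/r)^{-d-2}\le cr^{-k}t\rho_t(x),
$$
where the last step is \eqref{e:doubling}. Since $t\psi_\KK(\xi)=\Psi(r\xi)+\|b\|_1-\widehat b(\xi)$, we have
$$
p_t^\KK=e^{-\|b\|_1}\sum_{n\ge0}\frac{g*b^{*n}}{n!}.
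$$
Lemma \ref{l:conv}(c) gives $(t\rho_t)*(t\rho_t)\le ct\rho_t$, hence $|\nabla^kg|*b^{*n}\le c^{n+1}r^{-k}t\rho_t$. Summing over $n$ proves (a).

(b) If $|v|\le r$, then $\rho_t(x+v)\le c\rho_t(x)$ by \eqref{e:doubling}. So for $|z|\le r$, Taylor's formula and (a) give $|\delta_{p_t^\KK}(x;z)|\le c|z|^2r^{-2}t\rho_t(x)$. By \eqref{e:Jbounds}, these $z$ contribute at most $c\rho_t(x)$ to $Dp_t^\KK(x)$. For $|z|>r$ we have $J(z)\le c\rho_t(z)$. By (a) and Lemma \ref{l:conv}, these $z$ contribute at most $c\,(p_t^\KK*\rho_t+\|\rho_t\|_1\,p_t^\KK)(x)\le c\rho_t(x)$.

(c) Let $\KK_\theta:=\theta\KK+(1-\theta)\KK'$ for $\theta\in[0,1]$. By \eqref{e:fourier}, $\partial_\theta p_t^{\KK_\theta}=t(\LL^\KK-\LL^{\KK'})p_t^{\KK_\theta}$. By (b), this is at most $c\|\KK-\KK'\|_\infty t\rho_t$ in absolute value. Integrate in $\theta$. \qed

\section{Semigroup construction of the heat kernel}\label{s:construction}

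For $y\in\R^d$, let $\KK_y:=\kappa(y,\cdot)$ and
\begin{align*}
p_0(t,x,y)&:=p_t^{\KK_y}(x-y),\\
q_0(t,x,y)&:=(\LL^\kappa-\partial_t)p_0(t,\cdot,y)(x)=(\LL^{\KK_x}-\LL^{\KK_y})p_t^{\KK_y}(x-y).
\end{align*}
The function $\psi_{\KK_y}(\xi)$ is continuous in $y$. By \eqref{e:fourier}, the Riemann--Lebesgue lemma and dominated convergence, $(t,y)\mapsto p_0(t,\cdot,y)$ and its $t$-derivative are therefore continuous maps from $(0,\infty)\times\R^d$ to $C_0^2$. In particular, $(t,y)\mapsto q_0(t,\cdot,y)$ is continuous with values in $C_0$. By Proposition \ref{p:frozen}(a) and (b), there is $c_3$ such that
\begin{equation}\label{e:p0q0}
0\le p_0(t,x,y)\le c_3t\rho_t(x-y),\qquad|q_0(t,x,y)|\le Q_t(x-y),\qquad Q_t:=c_3\,\omega\rho_t .
\end{equation}
By Lemma \ref{l:conv}(a),
\begin{equation}\label{e:ell}
\ell(\lambda):=\int_0^Te^{-\lambda t}\|Q_t\|_1\,dt\le c\lambda^{-\gamma/2},\qquad\lambda>0 .
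\end{equation}
For $f\in C_c$, put $U_tf(x):=\int p_0(t,x,y)f(y)\,dy$. Then $\|U_tf\|_\infty\le c\|f\|_\infty$. Comparing $p_t^{\KK_y}$ with the probability density $p_t^{\KK_x}$ by means of Proposition \ref{p:frozen}(c), we find that
$$
|U_tf(x)-f(x)|\le ct\|\omega\rho_t\|_1\|f\|_\infty+c\int t\rho_t(x-y)|f(y)-f(x)|\,dy .
$$
Hence, by Lemma \ref{l:conv}(a) and (d),
\begin{equation}\label{e:Ut}
\lim_{t\downarrow0}\|U_tf-f\|_\infty=0 .
\end{equation}

\subsection{Construction of $(P_t^\kappa)_{t\ge0}$}

\begin{prop}\label{p:semigroup}
The operator $\LL^\kappa$ with domain $C_0^2$ is closable in $C_0$, and its closure $A^\kappa$ generates a Feller semigroup $(P_t^\kappa)_{t\ge0}$.
\end{prop}

\pf Only the range condition in the Hille--Yosida--Ray theorem needs proof. For $f\in C_c$ and $\eps\in(0,T)$, let $u_\eps:=\int_\eps^Te^{-\lambda t}U_tf\,dt\in C_0^2$. The definition of $q_0$ gives
$$
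(\lambda-\LL^\kappa)u_\eps=e^{-\lambda\eps}U_\eps f-e^{-\lambda T}U_Tf-\int_\eps^Te^{-\lambda t}\int q_0(t,\cdot,y)f(y)\,dy\,dt .
$$
By \eqref{e:p0q0}--\eqref{e:Ut}, for a large $\lambda$ that does not depend on $f$,
$$
\limsup_{\eps\downarrow0}\|(\lambda-\LL^\kappa)u_\eps-f\|_\infty\le\big(ce^{-\lambda T}+\ell(\lambda)\big)\|f\|_\infty\le\tfrac12\|f\|_\infty .
$$
So the distance from $f$ to the range of $\lambda-\LL^\kappa$ is at most $\frac12\|f\|_\infty$. This extends by continuity to all $f\in C_0$. By Riesz's lemma, the range is dense. \qed

\subsection{Construction and upper bound of $p^\kappa(t,x,y)$}

\begin{prop}\label{p:kernel}
There is a non-negative continuous function $p^\kappa$ on $(0,\infty)\times\R^d\times\R^d$ such that $P_t^\kappa f(x)=\int p^\kappa(t,x,y)f(y)\,dy$ for $f\in C_0$. It satisfies Theorem \ref{t:main}(i). Moreover, for all $s,t>0$, we have $p^\kappa(t,\cdot,y)\in C_0$ and
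\begin{equation}\label{e:CK}
p^\kappa(s+t,\cdot,y)=P_s^\kappa\,p^\kappa(t,\cdot,y).
\end{equation}
If $\kappa(x,z)=\KK(z)$, then $p^\kappa(t,x,y)=p_t^\KK(x-y)$.
\end{prop}

\pf For $0<\eps<t$, let $\pi_\eps(t,\cdot,y):=P_{t-\eps}^\kappa\,p_0(\eps,\cdot,y)$. This function is non-negative and jointly continuous. The derivative of $s\mapsto P^\kappa_{t-s}p_0(s,\cdot,y)$ is $-P_{t-s}^\kappa q_0(s,\cdot,y)$, so
\begin{equation}\label{e:duhamel1}
\pi_\eps(t,\cdot,y)=p_0(t,\cdot,y)+\int_\eps^tP_{t-s}^\kappa\,q_0(s,\cdot,y)\,ds .
\end{equation}
By \eqref{e:Ut}, for $f\in C_c$,
\begin{equation}\label{e:weak}
\int\pi_\eps(t,x,y)f(y)\,dy=P_{t-\eps}^\kappa U_\eps f(x)\longrightarrow P_t^\kappa f(x),\qquad\eps\downarrow0 .
\end{equation}

\noindent
{\it Step 1: the upper bound.} Fix $x$. Let $m_t$ be the sub-probability measure for which $P_t^\kappa f(x)=\int f(x+v)\,m_t(dv)$, and put
$$
F_t:=c_3t\rho_t+\int_0^tQ_s*m_{t-s}\,ds .
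$$
The integrand is jointly continuous for $0<s<t$, and $\|F_t\|_1\le c$. By \eqref{e:p0q0}, \eqref{e:duhamel1} and \eqref{e:weak},
\begin{equation}\label{e:F}
\pi_\eps(t,x,x+v)\le F_t(v),\qquad m_t(dv)\le F_t(v)\,dv .
\end{equation}
For $N,\lambda>0$ to be chosen, let $G_t:=(F_t-Ne^{\lambda t}t\rho_t)^+$. We claim that $G_t=0$.

Fix $v$ and $s\in(0,t)$. By Lemma \ref{l:conv}(b), every $w$ satisfies
$$
\rho_s(v-w)\le c\rho_t(v)\qquad\text{or}\qquad\rho_{t-s}(w)\le c\rho_t(v).
$$
On the first set of $w$ we use $Q_s\le c_3\rho_s$ and $m_{t-s}(\R^d)\le1$. On the second we use $m_{t-s}(dw)\le(Ne^{\lambda(t-s)}t\rho_{t-s}(w)+G_{t-s}(w))\,dw$, which follows from \eqref{e:F}. This gives
$$
Q_s*m_{t-s}(v)\le c\rho_t(v)+cNe^{\lambda(t-s)}\|Q_s\|_1\,t\rho_t(v)+Q_s*G_{t-s}(v).
$$
Integrating in $s$, we obtain a constant $c_4\ge1$, independent of $N$ and $\lambda$, such that
$$
F_t\le c_4\big(1+\ell(\lambda)Ne^{\lambda t}\big)t\rho_t+\int_0^tQ_s*G_{t-s}\,ds .
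$$
Take $N=2c_4$, and use \eqref{e:ell} to fix $\lambda$ with $c_4\ell(\lambda)\le1/2$. Then
\begin{equation}\label{e:G}
G_t\le\int_0^tQ_s*G_{t-s}\,ds .
\end{equation}
The finite number $S:=\sup_{t\le T}e^{-\lambda t}\|G_t\|_1$ thus satisfies $S\le\ell(\lambda)S\le S/2$. Hence $S=0$, and \eqref{e:G} shows that $G_t$ vanishes everywhere. We have proved that $F_t\le ct\rho_t$, with $c$ independent of $x$.

\medskip\noindent
{\it Step 2: the limit.} By Step 1, $m_t$ has a density bounded by $cr_t^{-d}$. So for $0<\eps<\eps'\le t/2$, \eqref{e:duhamel1} gives
$$
|\pi_\eps(t,x,y)-\pi_{\eps'}(t,x,y)|\le cr_{t/2}^{-d}\int_0^{\eps'}\|Q_s\|_1\,ds\le cr_{t/2}^{-d}\,(\eps')^{\gamma/2}.
$$
Therefore $p^\kappa:=\lim_{\eps\downarrow0}\pi_\eps$ exists uniformly on $[t_0,T]\times\R^d\times\R^d$ for every $t_0>0$. Since $T$ is arbitrary, $p^\kappa$ is defined for all $t>0$. It is non-negative and continuous, and $p^\kappa(t,\cdot,y)\in C_0$. It is the kernel of $P_t^\kappa$ by \eqref{e:weak}, and it satisfies the upper bound by \eqref{e:F} and Step 1. Letting $\eps\downarrow0$ in $\pi_\eps(s+t,\cdot,y)=P_s^\kappa\pi_\eps(t,\cdot,y)$ gives \eqref{e:CK}. If $\kappa$ does not depend on $x$, then $q_0=0$, and so $\pi_\eps=p_0$. \qed

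\section{Proofs of main results}\label{s:main}

\subsection{The fractional derivative estimate}

We begin with a criterion for a function to be in the domain of $A^\kappa$.

\begin{lemma}\label{l:domain}
If $v\in C_0$ and $\lim_{\eps\downarrow0}\|D_\eps v\|_\infty=0$, then $v$ is in the domain of $A^\kappa$ and $A^\kappa v=\LL^\kappa v$.
\end{lemma}

\pf Let $v_k:=\varphi_k*v\in C_0^2$, where $(\varphi_k)$ is a standard sequence of non-negative mollifiers. Then $v_k\to v$ uniformly and $\|D_\eps v_k\|_\infty\le\|D_\eps v\|_\infty$. By \eqref{e:LD},
$$
\|\LL^\kappa v_k-\LL^\kappa v\|_\infty\le\kappa_1\|D_\eps v\|_\infty+2\kappa_1\|v_k-v\|_\infty\int_{|z|>\eps}J(z)\,dz .
$$
Hence $\LL^\kappa v_k\to\LL^\kappa v$ uniformly. Since $A^\kappa$ is closed, the lemma follows. \qed

The next proposition takes the place of the whole analysis of the volume potential in Levi's method.

\begin{prop}\label{p:derivative}
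Let $\tau\in(0,T]$, $y\in\R^d$ and $W:=\rho_\tau(\cdot-y)$. If $f\in C_0$ and $|f|\le W$, then
$$
DP_\tau^\kappa f\le c\tau^{-1}W\qquad\text{and}\qquad\lim_{\eps\downarrow0}\|D_\eps P_\tau^\kappa f\|_\infty=0 .
$$
\end{prop}

\pf {\it Step 1: modification of the small jumps.} For $n\ge1$, let
$$
\kappa^{(n)}(x,z):=\kappa(x,z)\ind_{|z|>1/n}+\kappa_0\ind_{|z|\le1/n}.
$$
This coefficient satisfies \eqref{e:kappa} with the same constants as $\kappa$, so Section \ref{s:construction} applies to it uniformly in $n$. Fix $n$, and for $t\in(0,\tau]$ put
$$
u_t:=P_t^{\kappa^{(n)}}f,\qquad M_t(x):=\int_{|z|>1/n}|\delta_{u_t}(x;z)|J(z)\,dz,\qquad
N:=\sup_{0<t\le\tau,\ x\in\R^d}\frac{tM_t(x)}{W(x)} .
$$
Proposition \ref{p:kernel} and Lemma \ref{l:conv}(c) give
\begin{equation}\label{e:uW}
|u_t|\le ct\rho_t*W\le cW .
\end{equation}
By \eqref{e:Jbounds} and \eqref{e:doubling}, $J\ind_{|z|>1/n}$ is at most a multiple of $\rho_\tau$, the multiple depending on $n$ and $\tau$. Together with \eqref{e:uW} and Lemma \ref{l:conv}(a) and (c), this shows that $N<\infty$.

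\medskip\noindent
{\it Step 2: freezing at $x$.} Fix $x$ and let $\KK:=\kappa^{(n)}(x,\cdot)$. On $C_0^2$ we have $\LL^{\kappa^{(n)}}=\LL^\KK+B$, where
$$
Bg(w):=\frac12\int_{|z|>1/n}\delta_g(w;z)\big(\kappa(w,z)-\kappa(x,z)\big)J(z)\,dz .
$$
The operator $B$ is bounded on $C_0$, so the two generators also differ by $B$. By Proposition \ref{p:kernel}, the semigroup for $\KK$ is convolution with $p_s^\KK$. Duhamel's formula for bounded perturbations therefore gives, for $\theta\in(0,1/2]$ and $h:=\theta t$,
\begin{equation}\label{e:duhamel2}
u_t=p_h^\KK*u_{t-h}+\int_0^hp_s^\KK*Bu_{t-s}\,ds .
\end{equation}
For $s\le h$ we have $t-s\ge t/2$, and hence
$$
|Bu_{t-s}(w)|\le c\,\omega(x-w)M_{t-s}(w)\le cNt^{-1}\omega(x-w)W(w).
$$
Now apply $D_\eps$ to \eqref{e:duhamel2} at the same point $x$. By Tonelli's theorem, $D_\eps(p_s^\KK*g)\le(D_\eps p_s^\KK)*|g|$ for bounded $g$, and $D_\eps p_s^\KK\le c\rho_s$ by Proposition \ref{p:frozen}(b). So, by Lemma \ref{l:conv}(c), the time integral contributes at most
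$$
\frac{cN}t\int_0^h\big((\omega\rho_s)*W\big)(x)\,ds\le\frac{cN}t\Big(h^{\gamma/2}+\frac h\tau\Big)W(x)\le\frac{c_5N}t\,\theta^{\gamma/2}W(x).
$$
Thus, for all $\eps\in(0,\infty]$, $t\in(0,\tau]$ and $\theta\in(0,1/2]$,
\begin{equation}\label{e:key}
tD_\eps u_t(x)\le t\big((D_\eps p_h^\KK)*|u_{t-h}|\big)(x)+c_5\theta^{\gamma/2}NW(x).
\end{equation}

\noindent
{\it Step 3: absorption.} Take $\eps=\infty$, and fix $\theta\in(0,1/2]$, depending only on $c_5$ and $\gamma$, such that $c_5\theta^{\gamma/2}\le1/2$. By \eqref{e:uW} and Lemma \ref{l:conv}(c), the first term on the right of \eqref{e:key} is at most $ct(\rho_h*W)(x)\le c\theta^{-1}W(x)$. Hence
$$
tM_t(x)\le tDu_t(x)\le(c+N/2)W(x)
$$
for all $x$ and $t\le\tau$. Since $N<\infty$, this gives $N\le2c$, and then
\begin{equation}\label{e:first}
\tau Du_\tau\le cW .
\end{equation}
Next use \eqref{e:key} with $t=\tau$, finite $\eps$ and an arbitrary $\theta\in(0,1/2]$. By Taylor's formula and Proposition \ref{p:frozen}(a), $\|D_\eps p_h^\KK\|_1\le c\sigma(\eps)\|\nabla^2p_h^\KK\|_1\le c\sigma(\eps)r_h^{-2}$. As $N\le c$, we get
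\begin{equation}\label{e:second}
\tau\|D_\eps u_\tau\|_\infty\le c\big(\tau r_{\theta\tau}^{-2}\sigma(\eps)+\theta^{\gamma/2}\big)\|W\|_\infty .
\end{equation}
The constants in \eqref{e:first} and \eqref{e:second} do not depend on $n$.

\medskip\noindent
{\it Step 4: the limit.} For $g$ in the core $C_0^2$ of $A^\kappa$,
$$
\|\LL^{\kappa^{(n)}}g-\LL^\kappa g\|_\infty\le c\sigma(1/n)\|\nabla^2g\|_\infty\longrightarrow0 .
$$
By the Trotter--Kato theorem, $P_\tau^{\kappa^{(n)}}f\to P_\tau^\kappa f$ uniformly. By Fatou's lemma, \eqref{e:first} and \eqref{e:second} hold with $P_\tau^\kappa f$ in place of $u_\tau$. The first of these is the first assertion. In the second, let $\eps\downarrow0$ and then $\theta\downarrow0$. \qed

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:further}}

\noindent
{\bf Proof of Theorem \ref{t:main}.} Let $p^\kappa$ be the function from Proposition \ref{p:kernel}. It is non-negative and jointly continuous, and it satisfies (i).

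\medskip\noindent
{\it Equation \eqref{e:eq} and (ii).} Let $t\in(0,T]$ and $\tau=t/2$. By (i), Proposition \ref{p:derivative} applies to $f:=p^\kappa(\tau,\cdot,y)/(c_1\tau)$. By \eqref{e:CK}, $p^\kappa(t,\cdot,y)=c_1\tau P_\tau^\kappa f$. Using \eqref{e:doubling} and \eqref{e:rt}, we conclude that
\begin{equation}\label{e:Dp}
Dp^\kappa(t,\cdot,y)(x)\le c\rho_{t/2}(x-y)\le c\rho_t(x-y).
\end{equation}
In view of \eqref{e:LD}, this proves the estimate in (ii).

By Proposition \ref{p:derivative} and Lemma \ref{l:domain}, $p^\kappa(t,\cdot,y)$ is in the domain of $A^\kappa$, and $A^\kappa$ acts on it as $\LL^\kappa$. This holds for every $t>0$, because $T$ is arbitrary. The semigroup orbit of an element of the domain is continuously differentiable. So \eqref{e:CK} shows that $t\mapsto p^\kappa(t,\cdot,y)$ is continuously differentiable from $(0,\infty)$ to $C_0$, with
\begin{equation}\label{e:strong}
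\partial_tp^\kappa(t,\cdot,y)=A^\kappa p^\kappa(t,\cdot,y)=\LL^\kappa p^\kappa(t,\cdot,y).
\end{equation}
This gives \eqref{e:eq} and the continuity statement in (ii).

\medskip\noindent
{\it Property (iii).} Take a smooth $\chi\in C_c$ with $\chi(0)=1$, and let $\chi_R:=\chi(\cdot/R)$. By \eqref{e:Jbounds},
$$
\|P_t^\kappa\chi_R-\chi_R\|_\infty\le t\|\LL^\kappa\chi_R\|_\infty\le ct\|\chi\|_{C_0^2}\,\Phi(1/R).
$$
Letting $R\to\infty$, we obtain
\begin{equation}\label{e:cons}
\int p^\kappa(t,x,y)\,dy=1 .
\end{equation}
Now (iii) follows from (i) and Lemma \ref{l:conv}(d).

\medskip\noindent
{\it Uniqueness.} Let $\wt p$ be another non-negative jointly continuous function that satisfies \eqref{e:eq} and (i)--(iii). For $f\in C_c$, put
$$
u(t,x):=\int\big(\wt p(t,x,y)-p^\kappa(t,x,y)\big)f(y)\,dy,\qquad u(0,x):=0 .
$$
By joint continuity and (iii), $u$ is continuous on $[0,T]\times\R^d$. By (i) and the bound $t\rho_t(x)\le T\varrho(|x|)$, we have $u(t,x)\to0$ as $|x|\to\infty$, uniformly in $t\le T$.

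For $\eps>0$, Fubini's theorem lets us apply $\LL^{\kappa,\eps}$ under the integral sign. By (ii) and dominated convergence, the same is true for $\eps=0$. By \eqref{e:eq} and (ii), we may also differentiate in $t$ under the integral sign. Hence $\partial_tu=\LL^\kappa u$ on $(0,T]\times\R^d$.

Let $\eta>0$, and suppose that $u(t,x)-\eta t$ takes a positive value on $[0,T]\times\R^d$. Then it attains its maximum at some $(t_0,x_0)$ with $t_0>0$. At this point $\partial_tu\ge\eta$ and $\LL^\kappa u\le0$, which is a contradiction. Letting $\eta\downarrow0$ gives $u\le0$, and replacing $f$ by $-f$ gives $u=0$. Since $f$ and $T$ are arbitrary and both kernels are continuous, $\wt p=p^\kappa$.

The constants $c_1$ and $c_2$ obtained above are of the type fixed at the end of the introduction, so they have the stated dependence. \qed

\noindent
{\bf Proof of Theorem \ref{t:further}.} Part (1) is \eqref{e:cons} and part (2) is \eqref{e:CK}. Part (3) consists of \eqref{e:strong} and \eqref{e:Dp}. \qed

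\end{document}
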